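\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}
\newcommand{\proof}{\noindent{\sc Proof.}\quad}
\newcommand{\proofof}[1]{\noindent{\sc Proof} of Theorem \ref{#1}.\quad}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\bom}{\overline{\Omega}}
\newcommand{\pO}{\partial\Omega}
\newcommand{\io}{\int_\Omega}
\newcommand{\tm}{T_{max}}
\newcommand{\og}{\overline{\gamma}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\allowdisplaybreaks

\begin{document}
\title{The sharp growth condition for global solvability and stabilization\\
in a one-dimensional model for heat generation by acoustic waves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

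\begin{abstract}
\noindent
We study the system
\[
 u_{tt}=(\gamma(\Theta)u_{xt})_x+a(\gamma(\Theta)u_x)_x,\qquad
 \Theta_t=D\Theta_{xx}+\gamma(\Theta)u_{xt}^2
\]
under no-flux boundary conditions in a bounded interval $\Om$, with arbitrary $a>0$ and $D>0$. For positive and nondecreasing $\gamma\in C^2([0,\infty))$, we prove that all classical solutions are global if and only if
\[
 \int_0^\infty\frac{d\xi}{\gamma(\xi)}=\infty,
\]
and that in this case each of them stabilizes exponentially fast. This closes the gap between a known blow-up result and a theorem of Meyer and Winkler, which requires $\gamma$ to be concave with at most logarithmic growth and, for stabilization, $a|\Om|^2$ to be small.

Global existence is also obtained for large classes of nonmonotone and of decaying coefficients, among them all $\gamma$ lying between two positive constants. An example shows that such $\gamma$ may nevertheless cause blow-up in infinite time.
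\end{abstract}

\section{Introduction}

An acoustic wave in a Kelvin--Voigt solid turns part of its mechanical energy into heat. Suppose that stiffness and viscosity are both proportional to a function $\gamma$ of the temperature, and that thermal dilation can be disregarded. The displacement $u$ and the temperature $\Theta$ of a rod with free and insulated ends then obey
\begin{equation}\label{0}
\left\{\begin{array}{ll}
 u_{tt}=(\gamma(\Theta)u_{xt})_x+a(\gamma(\Theta)u_x)_x, & x\in\Om,\ t>0,\\[1mm]
 \Theta_t=D\Theta_{xx}+\gamma(\Theta)u_{xt}^2, & x\in\Om,\ t>0,\\[1mm]
 u_x=0,\quad\Theta_x=0, & x\in\pO,\ t>0,\\[1mm]
 u(x,0)=u_0(x),\quad u_t(x,0)=u_{0t}(x),\quad\Theta(x,0)=\Theta_0(x),\qquad & x\in\Om,
\end{array}\right.
\end{equation}
where $\Om\subset\R$ is a bounded open interval, $a>0$ and $D>0$. We refer to \cite{CLW,MW} for the background in piezoceramics.

For temperature-independent viscosities, the large-data theory of one-dimensional thermoviscoelasticity is classical (\cite{Daf,DH,RZ}). If the viscosity depends on $\Theta$ but the stiffness does not, global smooth solutions have been found for viscosities of small oscillation (\cite{Wreg}) and for bounded concave ones (\cite{M2}). In (\ref{0}) the stiffness varies as well, and the usual conservation of energy is lost. Here, classical solutions are known to exist locally for all positive $\gamma$, and globally when $a$ and the data are small (\cite{CW}). Long existence times can be achieved for small $\gamma'$ (\cite{M1}), and bounded coefficients admit global generalized solutions (\cite{CLW}).

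Two results on large smooth solutions are closest to ours, and both assume that
\begin{equation}\label{mono}
 \gamma\in C^2([0,\infty)),\qquad \gamma>0\quad\mbox{and}\quad\gamma'\ge0\quad\mbox{on }[0,\infty).
\end{equation}
Working with Dirichlet conditions for $u$, Winkler \cite{Whot} showed that the temperature may blow up in finite time if $\int_0^\infty\frac{d\xi}{\gamma(\xi)}<\infty$. In the opposite direction, Meyer and Winkler \cite{MW} proved that (\ref{0}) is globally solvable if
\begin{equation}\label{MW1}
 D(\gamma+D)\gamma''+2\gamma\gamma'^2\le0\qquad\mbox{on }[0,\infty),
\end{equation}
and that the solutions stabilize if moreover
\begin{equation}\label{MW2}
 a|\Om|^2\le\frac{\pi^2\gamma(0)}{1+\sqrt{1+\gamma(0)/D}}.
\end{equation}
These results leave a wide gap. Indeed, (\ref{MW1}) makes $e^{c\gamma}$ concave for $c=\frac{2\gamma(0)}{D(\gamma(0)+D)}$, so that $\gamma$ can grow at most logarithmically. Even for general bounded $\gamma$, the question of whether solutions can become unbounded is recorded as open in \cite{MW}.

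\medskip\noindent{\bf Main results.}\quad
Our aim is to close this gap. Throughout, we assume that
\begin{equation}\label{g}
 \gamma\in C^2([0,\infty))\ \mbox{ is positive on }[0,\infty),
\end{equation}
and that for some $\alpha\in(0,1)$,
\begin{equation}\label{init}
\begin{array}{l}
 u_0\in C^2(\bom),\quad u_{0t}\in C^{1+\alpha}(\bom),\quad 0\le\Theta_0\in C^{1+\alpha}(\bom),\\[1mm]
 u_{0x}=(u_{0t})_x=\Theta_{0x}=0\ \mbox{ on }\pO.
\end{array}
\end{equation}
This includes the data considered in \cite{MW}. A {\em classical solution} on $[0,T)$ is a pointwise solution of (\ref{0}) with $\Theta\ge0$ and
\[
 \{u,u_t,\Theta\}\subset\Big(\bigcup_{\vartheta\in(0,1)}C^{1+\vartheta,\frac{1+\vartheta}{2}}(\bom\times[0,T))\Big)\cap C^{2,1}(\bom\times(0,T)).
\]
We write $\og(\xi):=\max_{[0,\xi]}\gamma$ and $\lambda_1:=\pi^2/|\Om|^2$.

The main estimates will not involve any derivative of $\gamma$. The function $z:=u_{xt}+au_x$ solves an equation of the form $z_t=(Az)_{xx}+h$ with $A=\gamma(\Theta)$, for which we derive two bounds from $L^1$ information alone (Lemma \ref{lin}). The first controls the time integral of $A|z|$ at every point, and hence the strain $u_x$ in $L^\infty$. The second is obtained from a functional of the form
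\begin{equation}\label{I}
 \io\io\Phi(|x-y|,t)\,|z(x,t)|\,|z(y,t)|\,dx\,dy,
\end{equation}
and shows that the heat source $Az^2$ raises the temperature by at most a multiple of $\sqrt{\sup A}$. Thanks to the square root, this contribution cannot compete with the growth described by the ODE $\theta'=c\,\og(\theta)$. In Section \ref{s2} this will lead to the following.

\begin{theo}\label{T1}
Let $\Om\subset\R$ be a bounded open interval, let $a>0$ and $D>0$, and let $\gamma$ satisfy (\ref{g}). Suppose that either
\begin{equation}\label{A}
 \inf_{\xi\ge0}\gamma(\xi)>0\qquad\mbox{and}\qquad\int_0^\infty\frac{d\xi}{\og(\xi)}=\infty,
\end{equation}
or
\begin{equation}\label{B}
 \gamma\mbox{ is nonincreasing}\qquad\mbox{and}\qquad\inf_{\xi\ge0}e^{\kappa\xi}\gamma(\xi)>0\ \mbox{ for some }\kappa>0.
\end{equation}
Then for all data fulfilling (\ref{init}), the problem (\ref{0}) has exactly one global classical solution.
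\end{theo}

\begin{rem}
The theorem applies to every $\gamma\in C^2([0,\infty))$ with $c\le\gamma(\xi)\le C(1+\xi)\ln(e+\xi)$ for some $C>c>0$, however fast it oscillates. It also covers $\gamma(\xi)=(1+\xi)^m$ for all real $m\le1$, and $\gamma(\xi)=e^{-\kappa\xi}$ for all $\kappa>0$.
\end{rem}

For stabilization, (\ref{MW2}) can be replaced with a condition at infinity which holds automatically under (\ref{mono}). The reason is that an unlimited production of heat would make $\gamma(\Theta)$ either large or almost constant, and in both cases the wave is damped (Section \ref{s3}).

\begin{theo}\label{T2}
Let $\Om\subset\R$ be a bounded open interval, let $a>0$ and $D>0$, and assume (\ref{g}) and (\ref{A}). Suppose in addition that
\begin{equation}\label{C}
 \lim_{\xi\to\infty}\gamma(\xi)\ \mbox{ exists in }(0,\infty),\qquad\mbox{or}\qquad\liminf_{\xi\to\infty}\gamma(\xi)>\frac{a}{\lambda_1}.
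\end{equation}
Then for all data fulfilling (\ref{init}) there is $\Theta_\infty\ge0$ with the following property. If
\[
 0<\beta<\beta_0:=\min\Big\{a,\frac{\lambda_1\gamma(\Theta_\infty)}{2}\Big\}\qquad\mbox{and}\qquad 0<\beta'<\min\{D\lambda_1,2\beta_0\},
\]
then with some $C>0$ we have, for all $t>0$,
\begin{gather}
 \Big\|u(\cdot,t)-\frac1{|\Om|}\io(u_0+tu_{0t})\Big\|_{W^{1,\infty}(\Om)}+\Big\|u_t(\cdot,t)-\frac1{|\Om|}\io u_{0t}\Big\|_{W^{1,\infty}(\Om)}\le Ce^{-\beta t},\label{dec1}\\
 \|\Theta(\cdot,t)-\Theta_\infty\|_{W^{1,\infty}(\Om)}\le Ce^{-\beta't}.\label{dec2}
\end{gather}
\end{theo}

The threshold $\beta_0$ cannot be raised even for constant $\gamma$, since $-\beta_0$ is the supremum of the real parts of the roots of $s^2+\gamma\lambda_1n^2(s+a)$, $n\ge1$. Combining the above with the blow-up argument from \cite{Whot}, we obtain a complete picture in the class (\ref{mono}).

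\begin{theo}\label{T3}
Let $\Om\subset\R$ be a bounded open interval, let $a>0$ and $D>0$, and assume (\ref{mono}). Then the following are equivalent:
\begin{itemize}
\item[i)] $\int_0^\infty\frac{d\xi}{\gamma(\xi)}=\infty$.
\item[ii)] For all data fulfilling (\ref{init}), the problem (\ref{0}) has a global classical solution.
\item[iii)] For all data fulfilling (\ref{init}), the problem (\ref{0}) has a global classical solution which stabilizes as in Theorem \ref{T2}.
\end{itemize}
\end{theo}

Outside this class, (\ref{C}) cannot be omitted, because the wave may drive itself into parametric resonance.

\begin{theo}\label{T4}
Let $\Om=(0,\pi)$ and $a=4$. There exist $D>0$, a bounded function $\gamma\in C^\infty([0,\infty))$ with $\gamma\ge1$, and data fulfilling (\ref{init}), such that the global solution of (\ref{0}) satisfies $\min_{\bom}\Theta(\cdot,t)\to\infty$ as $t\to\infty$.
\end{theo}

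Coefficients lying between two positive constants thus never cause blow-up in finite time, but may do so in infinite time. We do not know whether $\og$ can be replaced with $\gamma$ in (\ref{A}) for nonmonotone $\gamma$, nor whether the lower bound in (\ref{B}) is needed.

\section{Global solvability. Proof of Theorem \ref{T1}}\label{s2}

We let $\Om=(0,L)$ and abbreviate $\|\cdot\|_p:=\|\cdot\|_{L^p(\Om)}$. Subtracting $\frac1L\io(u_0+tu_{0t})$ from $u$ does not affect the equations, and $\frac{d^2}{dt^2}\io u=0$. We may and shall therefore assume that $\io u=\io u_t=0$ at all times. As in \cite{CW,MW} we put $v:=u_t+au$, and we further write
\[
 z:=v_x,\qquad w:=u_x,\qquad A:=\gamma(\Theta),\qquad f:=Au_{xt}^2.
\]
Then $z=w=\Theta_x=0$ on $\pO$, and
\begin{equation}\label{sys}
 v_t=(Az)_x+av-a^2u,\qquad u_t=v-au,\qquad w_t=z-aw,\qquad\Theta_t=D\Theta_{xx}+f.
\end{equation}
In particular, $0\le f\le2Az^2+2a^2Aw^2$ and
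\begin{equation}\label{w}
 w(x,t)=e^{-at}u_{0x}(x)+\int_0^te^{-a(t-r)}z(x,r)\,dr.
\end{equation}
Our starting point is the local theory of Claes and Winkler.

\begin{lem}\label{loc}
Assume (\ref{g}) and (\ref{init}). There exist $\tm\in(0,\infty]$ and a unique classical solution of (\ref{0}) on $[0,\tm)$ such that
\begin{equation}\label{ext}
 \mbox{if }\tm<\infty,\quad\mbox{then}\quad\limsup_{t\nearrow\tm}\big\{\|u_t(\cdot,t)\|_{W^{1,2}(\Om)}+\|\Theta(\cdot,t)\|_\infty\big\}=\infty.
\end{equation}
\end{lem}
\proof
Except for uniqueness, this is a special case of \cite[Theorem 1.1]{CW}. Given two solutions, we mark differences by a tilde. On a compact time interval, $z$, $w$ and $\Theta$ are bounded for both solutions. Hence (\ref{sys}) shows that $y:=\io(\tilde v^2+a^2\tilde u^2+\tilde w^2+\tilde\Theta^2)$ satisfies
\[
 y'+c\io\tilde z^2\le Cy+C\io|\tilde z|\,(|\tilde w|+|\tilde\Theta|)
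\]
with some $c,C>0$. The inequalities of Young and Gr\"onwall give $y\equiv0$.
\qed

From now on, (\ref{g}) and (\ref{init}) are in force and $(u,\Theta)$ denotes this solution. We set $M(t):=\max_{\bom\times[0,t]}\Theta$. Testing the first two equations in (\ref{sys}) with $v$ and $a^2u$ yields
\begin{equation}\label{E}
 \frac12\frac d{dt}\io(v^2+a^2u^2)+\io Az^2+a^3\io u^2=a\io v^2.
\end{equation}
Consequently, for each finite $T\le\tm$,
\begin{equation}\label{E2}
 \int_0^T\io Az^2\le\frac{e^{2aT}}2\io\big\{(u_{0t}+au_0)^2+a^2u_0^2\big\}.
\end{equation}

The next lemma is the core of the paper. Bounding the stress after integration in time is a familiar device in one-dimensional viscoelasticity (\cite{And}). The functional (\ref{I}) is an interaction functional in the tradition of Glimm, Bony, and Bianchini and Bressan (\cite{Gli,Bon,BB}), and (\ref{l3}) may be viewed as a version of the duality estimate from \cite{PS} with a singular weight. As usual, $W_p^{2,1}$ consists of the functions which belong to $L^p$ together with two derivatives in $x$ and one in $t$.

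\begin{lem}\label{lin}
Let $Q:=\Om\times(s,t)$, let $A\in C^{2,1}(\overline Q)$ satisfy $0<A\le\Lambda$, and let $h\in L^2(Q)$. Suppose that $z\in W_2^{2,1}(Q)\cap C^0(\overline Q)$ vanishes on $\pO\times(s,t)$ and solves $z_t=(Az)_{xx}+h$. Then with $m(r):=\|z(\cdot,s)\|_1+\int_s^r\|h\|_1$ we have
\begin{align}
 \|z(\cdot,r)\|_1&\le m(r)\qquad\mbox{for all }r\in[s,t],\label{l1}\\
 \int_s^tA(y,r)|z(y,r)|\,dr&\le\frac L2\,m(t)\qquad\mbox{for all }y\in\Om,\label{l2}\\
 \int_s^t(t-r)^{-\frac12}\io Az^2\,dx\,dr&\le\sqrt\Lambda\,m(t)^2.\label{l3}
\end{align}
\end{lem}
\proof
We begin with a form of Kato's inequality. At almost every time, $\sigma:=Az$ lies in $W^{2,2}(\Om)\cap W_0^{1,2}(\Om)$, and $|z|_t={\rm sgn}(\sigma)(\sigma_{xx}+h)$. For Lipschitz continuous $\vp\ge0$ and $\eps>0$, an integration by parts shows that
\[
 \io\vp\,\frac{\sigma}{\sqrt{\sigma^2+\eps}}\,\sigma_{xx}\le-\io\vp_x\frac{\sigma\sigma_x}{\sqrt{\sigma^2+\eps}}.
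\]
Letting $\eps\searrow0$ we obtain $\io\vp|z|_t\le-\io\vp_x|\sigma|_x+\io\vp|h|$. Now take $\vp(x)=\Phi(|x-y|)$ with $y\in\Om$ and $0\le\Phi\in C^2([0,L])$. We integrate by parts once more, on either side of $y$, and use that $\sigma=0$ on $\pO$. This gives
\begin{equation}\label{kato}
 \io\Phi(|x-y|)\,|z|_t\,dx\le2\Phi'(0)(A|z|)(y)+\io\Phi''(|x-y|)A|z|\,dx+\io\Phi(|x-y|)|h|\,dx.
\end{equation}
Upon integration in time, the choice $\Phi\equiv1$ yields (\ref{l1}), and $\Phi(\rho)=L-\rho$ yields (\ref{l2}).

For (\ref{l3}), we let
\[
 \Phi(\rho,r):=\int_{\rho/\sqrt{t-r}}^\infty e^{-\eta^2/(8\Lambda)}\,d\eta,\qquad\rho\ge0,\ r\in[s,t).
\]
Direct computation shows that
\[
 0\le\Phi\le\sqrt{2\pi\Lambda},\qquad\Phi_\rho(0,r)=-(t-r)^{-\frac12},\qquad\Phi_{\rho\rho}\ge0,\qquad\Phi_r=-2\Lambda\Phi_{\rho\rho}.
\]
The function $I(r):=\io\io\Phi(|x-y|,r)|z(x,r)||z(y,r)|\,dx\,dy$ is locally absolutely continuous in $[s,t)$. By symmetry, and by (\ref{kato}) multiplied by $2|z(y,r)|$ and integrated over $y$,
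\begin{align*}
 I'(r)\le{}&\io\io\big\{\Phi_r+2A(x,r)\Phi_{\rho\rho}\big\}(|x-y|,r)\,|z(x,r)||z(y,r)|\,dx\,dy\\
 &-4(t-r)^{-\frac12}\io Az^2+2\sqrt{2\pi\Lambda}\,\|z\|_1\|h\|_1.
\end{align*}
The double integral is nonpositive because $A\le\Lambda$, and $2\|z\|_1\|h\|_1\le(m^2)'$ by (\ref{l1}). As $I\ge0$ and $I(s)\le\sqrt{2\pi\Lambda}\,m(s)^2$, it follows that
\[
 4\int_s^t(t-r)^{-\frac12}\io Az^2\le\sqrt{2\pi\Lambda}\,m(t)^2,
\]
which implies (\ref{l3}).
\qed

For solutions of (\ref{0}) this takes the following form. Note that no constant here depends on $\gamma$ or $D$.

\begin{lem}\label{appl}
Let $N(t):=\|z(\cdot,t)\|_1+a\|w(\cdot,t)\|_1$. Whenever $0\le s<t<\tm$,
\begin{align}
 N(t)&\le e^{2a(t-s)}N(s),\label{N}\\
 \int_s^tA(y,r)|z(y,r)|\,dr&\le\frac L2\,e^{2a(t-s)}N(s)\qquad\mbox{for all }y\in\Om,\label{S}\\
 \int_s^t(t-r)^{-\frac12}\io Az^2\,dx\,dr&\le\sqrt{\og(M(t))}\;e^{4a(t-s)}N(s)^2.\label{P}
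\end{align}
\end{lem}
\proof
By continuity we may assume that $s>0$, so that $A\in C^{2,1}(\bom\times[s,t])$ and $z(\cdot,s)\in W_0^{1,2}(\Om)$. By (\ref{sys}), $z$ is a weak solution of the Dirichlet problem for
\[
 z_t=(Az_x)_x+\big\{(A_xz)_x+h\big\},\qquad h:=au_{xt}=aw_t,
\]
where the expression in braces is continuous. Linear $L^2$ theory (\cite[Chapter III]{LSU}) gives $z\in W_2^{2,1}(\Om\times(s,t))$, so that Lemma \ref{lin} applies. Since $\|h\|_1\le aN$, from (\ref{l1}) and $aw_t=h$ we infer that $N(t)\le N(s)+2a\int_s^tN$, and (\ref{N}) follows. Therefore
\[
 m(t)\le N(s)+a\int_s^tN\le e^{2a(t-s)}N(s),
\]
whence (\ref{l2}) and (\ref{l3}) imply (\ref{S}) and (\ref{P}).
\qed

The next three lemmas will be used both for finite $T$ and, in Section \ref{s3}, for $T=\infty$. They share the hypothesis
\begin{equation}\label{H}
 T\in(0,\tm]\qquad\mbox{and}\qquad\int_0^T\io Az^2<\infty.
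\end{equation}
By (\ref{E2}), it holds for every finite $T\le\tm$. We first turn (\ref{S}) into a bound for the strain.

\begin{lem}\label{strain}
Assume (\ref{H}), and let $A\ge\gamma_\star>0$ in $\Om\times(0,T)$. Then $N$ and $\|w\|_\infty$ are bounded on $(0,T)$, and $\int_0^T\|w\|_\infty^2\,dt<\infty$. If $T=\infty$, then moreover $N(t)\to0$ as $t\to\infty$.
\end{lem}
\proof
For finite $T$ this is immediate from (\ref{N}), (\ref{S}) and (\ref{w}). If $T=\infty$, then $z\in L^2(\Om\times(0,\infty))$, and by (\ref{w}) and Young's convolution inequality the same holds for $w$. Thus $N\in L^2((0,\infty))$. By (\ref{N}),
\[
 N(j)^2\le e^{4a}\int_{j-1}^jN^2\quad(j\ge1)\qquad\mbox{and}\qquad\sup_{[j,j+1]}N\le e^{2a}N(j)\quad(j\ge0).
\]
Hence $(N(j))_{j\ge0}\in\ell^2$, and $N(t)\to0$. Splitting the integral in (\ref{w}) at the integers and using (\ref{S}), we find that
\[
 \sup_{t\in[n,n+1]}\|w(\cdot,t)\|_\infty\le e^{-an}\|u_{0x}\|_\infty+\frac{Le^{3a}}{2\gamma_\star}\sum_{j=0}^ne^{-a(n-j)}N(j)\qquad\mbox{for all }n\ge0.
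\]
The right-hand side is square summable in $n$.
\qed

Let $(S(t))_{t\ge0}$ be the Neumann heat semigroup with diffusivity $D$. It preserves order and constants. Its kernel is positive and differs from $\frac1L$ by at most $\frac2L\sum_{n\ge1}e^{-D\lambda_1n^2t}$, so that
\begin{equation}\label{k}
 \|S(t)\vp\|_\infty\le k(t)\|\vp\|_1,\qquad\mbox{where}\qquad k(t):=\frac1L+\frac1{\sqrt{\pi Dt}}.
\end{equation}
The singularity of $k$ is precisely the one admitted in (\ref{P}).

\begin{lem}\label{pot}
Assume (\ref{H}), and let $N$ be bounded on $(0,T)$. Then there is $K>0$ such that
\[
 2\int_0^tk(t-r)\io Az^2\,dx\,dr\le K\sqrt{\og(M(t))}\qquad\mbox{for all }t\in(0,T).
\]
\end{lem}
\proof
We split the integral at $s:=(t-1)_+$. On $(s,t)$ we use that $k(t-r)\le k(1)(t-r)^{-1/2}$ and apply (\ref{P}). The integral over $(0,s)$ is at most $k(1)\int_0^T\io Az^2$, and $\og\ge\gamma(0)>0$.
\qed

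Under (\ref{A}), it is now sufficient to estimate what each doubling of the maximal temperature requires of the strain.

\begin{lem}\label{bdA}
If (\ref{A}) and (\ref{H}) hold, then $\Theta$ is bounded in $\Om\times(0,T)$.
\end{lem}
\proof
Suppose not, and fix $j_0$ with $2^{j_0}>\|\Theta_0\|_\infty$. For $j\ge j_0$, let $t_j\in(0,T)$ be the first time at which $\|\Theta\|_\infty=2^j$, and put $\Lambda_j:=\og(2^{j+1})$. By Lemma \ref{strain}, Lemma \ref{pot} is applicable. Duhamel's formula on $(t_j,t_{j+1})$ and (\ref{k}) thus show that
\[
 2^{j+1}\le2^j+K\sqrt{\Lambda_j}+2a^2\Lambda_j\int_{t_j}^{t_{j+1}}\|w\|_\infty^2\,dt.
\]
Since $K\sqrt{\Lambda_j}\le2^{j-1}+2^{-j-1}K^2\Lambda_j$, this entails
\[
 \frac{2^j}{\Lambda_j}\le2^{-j}K^2+4a^2\int_{t_j}^{t_{j+1}}\|w\|_\infty^2\,dt.
\]
By Lemma \ref{strain}, the right-hand side is summable over $j\ge j_0$. But $\int_{2^{j+1}}^{2^{j+2}}\frac{d\xi}{\og(\xi)}\le\frac{2^{j+1}}{\Lambda_j}$, so that we arrive at a contradiction to (\ref{A}).
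\qed

If $\gamma$ decays, the bound for $w$ deteriorates as the temperature rises. This is compensated by the small factor which $w^2$ carries in the heat source at hot points.

\begin{lem}\label{bdB}
If (\ref{B}) holds and $T\le\tm$ is finite, then $\Theta$ is bounded in $\Om\times(0,T)$.
\end{lem}
\proof
By (\ref{E2}) and (\ref{N}), Lemma \ref{pot} applies, with $\og\equiv\gamma(0)$. Let $c_1:=K\sqrt{\gamma(0)}$ and $\xi_j:=\|\Theta_0\|_\infty+j(c_1+1)$ for $j\ge1$. Assuming $\Theta$ to be unbounded, let $t_j\in(0,T)$ be the first time at which $\|\Theta\|_\infty=\xi_j$. In $\Om\times(0,t_{j+1})$ we have $\gamma(\xi_{j+1})\le A\le\gamma(0)$. Hence (\ref{w}), (\ref{S}) and (\ref{N}) provide $c_2>0$, independent of $j$, such that
\[
 \io w^2\le\|w\|_1\|w\|_\infty\le\frac{c_2}{\gamma(\xi_{j+1})}\qquad\mbox{on }(0,t_{j+1}).
\]
For $t\in[t_j,t_{j+1}]$ define
\[
 \theta(\cdot,t):=\xi_j+\int_{t_j}^tS(t-r)\big\{2Az^2+2a^2\gamma(\xi_j)w^2\big\}(\cdot,r)\,dr\ \ge\ \xi_j.
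\]
On $\{\Theta>\theta\}$ we have $A\le\gamma(\xi_j)$ and thus $(\Theta-\theta)_t\le D(\Theta-\theta)_{xx}$. Testing with $(\Theta-\theta)_+$ shows that $\Theta\le\theta$, and at $t=t_{j+1}$ this gives
\[
 \xi_j+c_1+1\le\xi_j+c_1+2a^2c_2\,\frac{\gamma(\xi_j)}{\gamma(\xi_{j+1})}\int_0^{t_{j+1}-t_j}k(r)\,dr.
\]
As $t_{j+1}-t_j\to0$, it follows that $\gamma(\xi_{j+1})/\gamma(\xi_j)\to0$. Then $e^{\kappa\xi_j}\gamma(\xi_j)\to0$ for every $\kappa>0$, contrary to (\ref{B}).
\qed

It remains to remove $u_t$ from (\ref{ext}). For Dirichlet data this was done in \cite[Proposition 1.2]{Whot}, whose strategy we follow.

\begin{lem}\label{crit}
If $\tm<\infty$, then $\Theta$ is unbounded in $\Om\times(0,\tm)$.
\end{lem}
\proof
Suppose that $T:=\tm<\infty$ and that $\Theta$ is bounded. Then $A$ and $\gamma'(\Theta)$ are bounded, and $A\ge c_1>0$. By Lemma \ref{strain}, also $w$ and $\|z\|_1$ are bounded, and hence so are $u$ and $v$. After even reflection across $\pO$, the De Giorgi--Nash estimate (\cite[Theorem III.10.1]{LSU}) applies to the first equation in (\ref{sys}). It yields $\vartheta\in(0,1)$ and $c_2>0$ with $\|v(\cdot,t)\|_{C^\vartheta(\bom)}\le c_2$ for all $t\in(\frac T2,T)$. We only consider such $t$ below.

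Let $\hat v$ be the piecewise linear interpolant of $v(\cdot,t)$ on a uniform mesh of size $\delta$. Then
\[
 \io z^4=-3\io z^2z_x(v-\hat v)+\io z^3\hat v_x\le3c_2\delta^\vartheta\|z\|_4^2\|z_x\|_2+c_2\delta^{\vartheta-1}L^{\frac14}\|z\|_4^3.
\]
By Young's inequality, for each $\eps>0$ we can therefore find $C(\eps)>0$ such that
\begin{equation}\label{ehr}
 \io z^4\le\eps\io z_x^2+C(\eps).
\end{equation}
Testing the equations for $z$ and $\Theta$ with $z$ and $-\Theta_{xx}$, we obtain $c_3>0$ with
\[
 \frac d{dt}\io(z^2+\Theta_x^2)+c_1\io z_x^2+D\io\Theta_{xx}^2\le c_3\io\Theta_x^2z^2+c_3\io z^4+c_3.
\]
From $\io\Theta_x^4=-3\io\Theta\Theta_x^2\Theta_{xx}$ we see that $\io\Theta_x^4\le9\|\Theta\|_\infty^2\io\Theta_{xx}^2$. Hence $c_3\io\Theta_x^2z^2\le D\io\Theta_{xx}^2+c_4\io z^4$ with some $c_4>0$. In view of (\ref{ehr}), $\frac d{dt}\io(z^2+\Theta_x^2)$ is thus bounded from above. So $u_t=v-au$ remains bounded in $W^{1,2}(\Om)$, which contradicts (\ref{ext}).
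\qed

\proofof{T1}
If $\tm$ were finite, then (\ref{H}) would hold with $T=\tm$. Lemma \ref{bdA} or Lemma \ref{bdB} would then contradict Lemma \ref{crit}.
\qed

\section{Large time behavior. Proof of Theorem \ref{T2}}\label{s3}

In this section the assumptions of Theorem \ref{T2} hold, so that $\tm=\infty$ and $\gamma_\star:=\inf\gamma>0$. We shall use that $\lambda_1\io\vp^2\le\io\vp_x^2$ for all $\vp\in W^{1,2}(\Om)$ with $\io\vp=0$. The following statement on asymptotically constant coefficients will be needed twice.

\begin{lem}\label{const}
Suppose that $\|A(\cdot,t)-g\|_\infty\to0$ as $t\to\infty$ for some constant $g>0$. Then for each $\beta\in(0,\min\{a,\frac{g\lambda_1}2\})$ there is $C>0$ such that $\|u_t\|_2+\|u_x\|_2\le Ce^{-\beta t}$ for all $t>0$.
\end{lem}
\proof
Fix $b$ with $\beta<b<\min\{a,\frac{g\lambda_1}2\}$. The function $y:=e^{bt}u$ has zero mean and solves
\[
 y_{tt}-2by_t+b^2y=\big(A(y_{xt}+(a-b)y_x)\big)_x.
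\]
Hence $F:=\io\{y_t^2+b^2y^2+g(a-b)y_x^2\}$ satisfies
\[
 \frac12F'=2b\io y_t^2-\io Ay_{xt}^2-(a-b)\io(A-g)y_xy_{xt}.
\]
Let $c_1:=g-\frac{2b}{\lambda_1}>0$ and $\eta(t):=\|A(\cdot,t)-g\|_\infty$. As soon as $\eta\le\frac{c_1}2$, we obtain
\[
 \frac12F'\le-\frac{c_1}2\|y_{xt}\|_2^2+a\eta\|y_x\|_2\|y_{xt}\|_2\le\frac{a^2\eta^2}{2c_1g(a-b)}F.
\]
Thus $F'\le2(b-\beta)F$ for all large $t$. The claim follows because $\|u_t\|_2+\|u_x\|_2$ is bounded by a multiple of $e^{-bt}\sqrt F$.
\qed

The key step is to verify (\ref{H}) for $T=\infty$.

\begin{lem}\label{diss}
We have $\int_0^\infty\io Az^2<\infty$.
\end{lem}
\proof
Since $\frac d{dt}\io\Theta=\io Au_{xt}^2\ge0$, the integral $\io\Theta$ either is bounded or tends to infinity.

In the first case, $\int_0^\infty\io Au_{xt}^2<\infty$. Moreover,
\[
 \frac12\frac{d^2}{dt^2}\io u^2=\io u_t^2-\io Aw(u_{xt}+aw)\le\Big(\frac1{\lambda_1\gamma_\star}+\frac1{2a}\Big)\io Au_{xt}^2-\frac a2\io Aw^2.
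\]
If $\int_0^\infty\io Aw^2$ were infinite, then $\frac d{dt}\io u^2$ would tend to $-\infty$, which is impossible. As $z=u_{xt}+aw$, the claim follows.

In the second case, positivity of the heat kernel gives $c_1>0$ such that
\[
 \Theta(\cdot,t+1)\ge S(1)\Theta(\cdot,t)\ge c_1\io\Theta(\cdot,t)\qquad\mbox{for all }t>0,
\]
so that $\min_{\bom}\Theta(\cdot,t)\to\infty$. Under the first alternative in (\ref{C}), Lemma \ref{const} then shows that $\int_0^\infty\io v^2<\infty$. Under the second, there is $c_2<1$ such that $a\io v^2\le\frac a{\lambda_1}\io z^2\le c_2\io Az^2$ for all large $t$. Either way, the claim results from integrating (\ref{E}).
\qed

The estimates of Section \ref{s2} are thereby available on the whole half-line.

\begin{lem}\label{unif}
The functions $\Theta$ and $w$ are bounded in $\Om\times(0,\infty)$, and there is $\Theta_\infty\ge0$ such that $\|\Theta(\cdot,t)-\Theta_\infty\|_\infty\to0$ as $t\to\infty$.
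\end{lem}
\proof
Boundedness follows from Lemmas \ref{diss}, \ref{strain} and \ref{bdA}. In particular, $\frac1L\io\Theta$ increases to a finite limit $\Theta_\infty$, and
\begin{equation}\label{mean}
 \Theta_\infty-\frac1L\io\Theta(\cdot,s)=\frac1L\int_s^\infty\io f\qquad\mbox{for all }s\ge0.
\end{equation}
By Duhamel's formula, (\ref{k}) and (\ref{P}), there is $c_1>0$ such that for all $s\ge0$ and $t\ge s+1$,
\[
 \|\Theta(\cdot,t)-S(t-s)\Theta(\cdot,s)\|_\infty\le k(1)\int_s^\infty\io f+c_1N(t-1)^2+c_1\int_{t-1}^t\|w\|_\infty^2\,dr.
\]
As $t\to\infty$, the last two summands vanish by Lemma \ref{strain}, and $S(t-s)\Theta(\cdot,s)\to\frac1L\io\Theta(\cdot,s)$ uniformly. Hence
\[
 \limsup_{t\to\infty}\|\Theta(\cdot,t)-\Theta_\infty\|_\infty\le\Big(k(1)+\frac1L\Big)\int_s^\infty\io f,
\]
and it remains to let $s\to\infty$.
\qed

Lemma \ref{const} now applies with $g=\gamma(\Theta_\infty)$. Linear parabolic theory improves its conclusion without loss in the rate. The first step, a perturbation argument for a primitive of $v$, is of the kind used in \cite{Wreg}.

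\begin{lem}\label{sup}
For each $\beta\in(0,\beta_0)$ there is $C>0$ such that $\|z\|_\infty+\|w\|_\infty\le Ce^{-\beta t}$ for all $t>0$.
\end{lem}
\proof
Let $g:=\gamma(\Theta_\infty)$, $V(x,t):=\int_0^xv(y,t)\,dy$ and $U(x,t):=\int_0^xu(y,t)\,dy$. Then $V=0$ on $\pO$ and
\[
 V_t=AV_{xx}+aV-a^2U,\qquad U_t=V-aU,\qquad V_{xx}=z.
\]
Lemma \ref{const} shows that
\begin{equation}\label{UV}
 \|V\|_\infty+\|U\|_\infty+\|U_x\|_\infty+\|U_t\|_\infty\le c_1e^{-\beta t}\qquad\mbox{for all }t>0.
\end{equation}
Fix $\chi\in C^\infty(\R)$ with $\chi=0$ on $(-\infty,0]$ and $\chi=1$ on $[1,\infty)$. For $s\ge1$, the function $\tilde V:=\chi(t-s)V$ has zero initial and boundary values in $Q_s:=\Om\times(s,s+2)$, where it solves
\begin{equation}\label{cut}
 \tilde V_t=A\tilde V_{xx}+R,\qquad R:=\chi(t-s)(aV-a^2U)+\chi'(t-s)V.
\end{equation}
Maximal $L^4$ regularity for $\partial_t-g\partial_x^2$ (\cite[Theorem IV.9.1]{LSU}) yields $c_2>0$, independent of $s$, with
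\[
 \|\tilde V\|_{W_4^{2,1}(Q_s)}\le c_2\|A-g\|_{L^\infty(Q_s)}\|\tilde V_{xx}\|_{L^4(Q_s)}+c_2\|R\|_{L^4(Q_s)}.
\]
For large $s$ the first summand can be absorbed, by Lemma \ref{unif}. With (\ref{UV}) we conclude that
\begin{equation}\label{L4}
 \|V\|_{W_4^{2,1}(Q_s)}\le c_3e^{-\beta s}\qquad\mbox{for all large }s.
\end{equation}

As $w$ and $A$ are bounded, $f$ is therefore bounded in $L^2(Q_s)$ uniformly for large $s$. The same cut-off, together with the standard $L^2$ estimate for the Neumann heat equation, then bounds $\Theta$ in $W_2^{2,1}(Q_s)$. This space embeds into $C^{\frac14,\frac18}(\overline{Q_s})$ (\cite[Lemma II.3.3]{LSU}). Hence $A$ is uniformly bounded in the latter space, while by (\ref{UV}) and (\ref{L4}) the norm of $R$ in it is at most $c_4e^{-\beta s}$.

Since $R$ vanishes at $t=s$, the Schauder estimate \cite[Theorem IV.5.2]{LSU} applies to (\ref{cut}) and gives $\|\tilde V_{xx}\|_{L^\infty(Q_s)}\le c_5e^{-\beta s}$ for all large $s$. As $z$ is continuous in $\bom\times[0,\infty)$, this proves the claim for $z$. The claim for $w$ follows from (\ref{w}), because $\beta<a$.
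\qed

\proofof{T2}
Since $u$ and $u_t$ have zero mean and $u_{xt}=z-aw$, Lemma \ref{sup} implies (\ref{dec1}). Given $\beta'$, we choose $\beta\in(\frac{\beta'}2,\beta_0)$ and note that $\|f\|_\infty\le c_1e^{-2\beta t}$ by the same lemma. We recall from \cite[Lemma 1.3]{W10} that
\[
 \|\partial_xS(t)\vp\|_\infty\le c_2(1+t^{-\frac12})e^{-D\lambda_1t}\|\vp\|_\infty\qquad\mbox{for all }t>0\mbox{ and }\vp\in L^\infty(\Om).
\]
By Duhamel's formula, $\|\Theta_x\|_\infty\le c_3e^{-\beta't}$ for $t\ge1$, and by continuity this extends to all $t>0$ after enlarging $c_3$. Together with (\ref{mean}) this gives (\ref{dec2}).
\qed

\section{Optimality. Proofs of Theorems \ref{T3} and \ref{T4}}

The following is the counterpart of \cite[Theorem 1.4]{Whot} for our boundary conditions. The argument is Winkler's, and we include it for completeness.

\begin{lem}\label{bu}
Assume (\ref{mono}) and $\int_0^\infty\frac{d\xi}{\gamma(\xi)}<\infty$. Let $T>0$, and let $u_0$ and $u_{0t}$ be as in (\ref{init}) with $u_{0x}\not\equiv0$. Then $\tm\le T$ whenever $\xi_0:=\min\Theta_0$ is sufficiently large.
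\end{lem}
\proof
Suppose that $\tm>T$. The function $\psi(\xi):=\int_\xi^\infty\frac{d\sigma}{\gamma(\sigma)}$ is convex, so that
\[
 \frac d{dt}\io\psi(\Theta)=-D\io\psi''(\Theta)\Theta_x^2-\io w_t^2\le-\io w_t^2.
\]
Thus $\int_0^T\io w_t^2\le L\psi(\xi_0)$. Since $\Theta\ge\xi_0$, (\ref{E2}) moreover shows that $\int_0^T\io z^2\le c_1/\gamma(\xi_0)$ with $c_1$ independent of $\Theta_0$. Using $aw=z-w_t$, we infer that
\[
 T\io u_{0x}^2\le2\int_0^T\io w^2+2T^2\int_0^T\io w_t^2\le\frac{4c_1}{a^2\gamma(\xi_0)}+\Big(\frac4{a^2}+2T^2\Big)L\psi(\xi_0).
\]
The right-hand side tends to zero as $\xi_0\to\infty$, so this is impossible for large $\xi_0$.
\qed

\proofof{T3}
Under (\ref{mono}) we have $\og=\gamma\ge\gamma(0)>0$, and $\gamma$ has a limit in $(0,\infty]$. Hence i) implies (\ref{A}) and (\ref{C}), and thus iii) by Theorems \ref{T1} and \ref{T2}. Clearly iii) implies ii), and ii) implies i) by Lemma \ref{bu}.
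\qed

For Theorem \ref{T4} we fix $L=\pi$ and $a=4$, so that $\lambda_1=1$. We shall first find an unstable time-periodic coefficient, and then design $\gamma$ so that $A$ imitates it.

Let $H$ be the Hilbert space of pairs $X=(v,u)\in L^2(\Om)^2$ with zero means, normed by $\|X\|^2:=\io(v^2+a^2u^2)$. For $G>1$ we put $\tau:=\frac\pi{\sqrt{15}}$ and $P:=\tau+G^{-1/2}$. Let $g$ be the $P$-periodic function which equals $1$ on $[0,\tau)$ and $G$ on $[\tau,P)$. The linear problem
\begin{equation}\label{per}
 v_t=g(t)v_{xx}+av-a^2u,\qquad u_t=v-au,\qquad v_x|_{\pO}=0
\end{equation}
decouples in cosine modes, and its solutions satisfy (\ref{E}) with $A=g$. We denote its time-$P$ map on $H$ by $\mathcal M$.

\begin{lem}\label{floq}
If $G$ is large, then (\ref{per}) has a solution $X_\star=(v_\star,u_\star)$, with both components multiples of $\cos x$, such that $X_\star(P)=\mu X_\star(0)$ for some $\mu<-1$, and such that $\partial_tu_\star\not\equiv0$ at $t=0$ and at $t=\tau$. Moreover, $H=\R X_\star(0)\oplus H_s$ with a closed subspace $H_s$ which $\mathcal M$ maps into itself with norm at most $1$.
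\end{lem}
\proof
Let $H_1$ be the plane of pairs of multiples of $\cos x$. On $H_1^\perp$ we have $g\io v_x^2\ge4\io v^2=a\io v^2$, so that $\mathcal M$ has norm at most $1$ there by (\ref{E}).

On $H_1$, the amplitudes solve $v'=(a-g)v-a^2u$ and $u'=v-au$. Over $[\tau,P]$ they stay bounded independently of $G$, by (\ref{E}). As $P-\tau\to0$ and $G(P-\tau)\to\infty$, the flow over this interval therefore converges to the projection $(v,u)\mapsto(0,u)$ as $G\to\infty$. On $[0,\tau]$, the solution starting from $(0,1)$ has the $u$-component
\[
 Y(t)=e^{-t/2}\Big(\cos\frac{\sqrt{15}\,t}2-\frac7{\sqrt{15}}\sin\frac{\sqrt{15}\,t}2\Big),
\]
for which
\[
 Y(\tau)=-\frac7{\sqrt{15}}\,e^{-\tau/2}<-1.2,\qquad Y'(0)=-4,\qquad Y'(\tau)=-\frac4{\sqrt{15}}\,e^{-\tau/2}.
\]
So $\mathcal M|_{H_1}$ converges to a matrix with the simple eigenvalues $Y(\tau)$ and $0$, the former having the eigenvector $(0,1)$. For large $G$ it thus has an eigenvalue $\mu<-1$ with an eigenvector $X_\star(0)$ close to $(0,1)$, and a second eigenvalue in $(-1,1)$. We let $H_s$ be the orthogonal sum of $H_1^\perp$ and the second eigenspace.
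\qed

We fix such a $G$ and consider (\ref{0}) with $(v,u)(\cdot,0)=X_\star(0)$ and $\Theta_0\equiv0$. We write $X:=(v,u)$, $\rho(t):=\max_{[0,t]}\|X\|$ and $\langle\Theta\rangle:=\frac1\pi\io\Theta$. For large $D$, the temperature is almost independent of $x$.

\begin{lem}\label{osc}
There is $C>0$ such that for all $D\ge1$ and all $\gamma\in C^2([0,\infty))$ with $1\le\gamma\le G$,
\[
 \int_s^t\io z^2\le C\sqrt{t-s}\,\rho(t)^2\qquad\mbox{and}\qquad\|\Theta(\cdot,t)-\langle\Theta\rangle(t)\|_\infty\le CD^{-\frac12}\rho(t)^2
\]
whenever $0\le s<t\le s+1$.
\end{lem}
\proof
The solution is global by Theorem \ref{T1}, and all constants below are independent of $D$ and $\gamma$. By (\ref{E}), $\int_s^t\io z^2\le(\frac12+a)\rho(t)^2$. Since $\rho$ is nondecreasing with $\rho(0)>0$, (\ref{w}) gives $\|w(\cdot,t)\|_2\le c_1\rho(t)$. By (\ref{N}), we have $N(t)^2\le e^{4a}\int_{t-1}^tN^2$ for $t\ge1$ and $N(t)\le e^{2a}N(0)$ for $t\le1$, whence $N\le c_2\rho$. Now (\ref{P}) shows that
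\begin{equation}\label{abel}
 \int_s^t(t-r)^{-\frac12}\io(z^2+f)\,dx\,dr\le c_3\rho(t)^2\qquad\mbox{if }0\le s<t\le s+1,
\end{equation}
which implies the first claim. The kernel of $S(t)$ differs from $\frac1\pi$ by at most $\frac2\pi\sum_{n\ge1}e^{-Dn^2t}\le(Dt)^{-1/2}e^{-t/2}$. Therefore
\[
 \|\Theta(\cdot,t)-\langle\Theta\rangle(t)\|_\infty\le D^{-\frac12}\int_0^t(t-r)^{-\frac12}e^{-\frac{t-r}2}\io f\,dx\,dr.
\]
The second claim follows by applying (\ref{abel}) on each of the intervals $(t-j-1,t-j)\cap(0,t)$, $j\ge0$.
\qed

\proofof{T4}
By Lemma \ref{floq}, we can pick $c_0>0$ and $\eta_0\in(0,\min\{\tau,G^{-1/2}\})$ such that $\|\partial_tu_\star\|_2\ge2c_0$ on $[0,\eta_0]\cup[\tau,\tau+\eta_0]$. Numbers $\eps\in(0,1)$, $\eta\in(0,\eta_0)$ and $D\ge1$ will be fixed in this order. The constants $c_i$ depend neither on them nor on $n$. Let $t_n:=nP$ and $\nu:=\frac{1+|\mu|}2>1$, and decompose
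\[
 X(t_n)=y_nX_\star(0)+Z_n\qquad\mbox{with }y_n\in\R\mbox{ and }Z_n\in H_s.
\]
Starting from $\gamma\equiv1$, we modify $\gamma$ successively at the times $s=t_n$ and $s=t_n+\tau$. Each modification takes place on $(M(s),\infty)$ only and keeps $\gamma$ smooth with values in $[1,G]$. By uniqueness, it does not affect the solution on $[0,s]$.

Suppose that the construction has reached $t_n$, that the current $\gamma$ is constant on $[M(t_n),\infty)$, and that
\begin{equation}\label{cone}
 \|Z_j\|\le\eps|y_j|\quad(0\le j\le n),\qquad|y_j|\ge\nu|y_{j-1}|\quad(1\le j\le n).
\end{equation}
This holds for $n=0$, with $y_0=1$ and $Z_0=0$. Regardless of further modifications, (\ref{E}) and (\ref{cone}) give $\rho(t_{n+1})\le c_1|y_n|$. With $J_n:=[t_n,t_n+\eta]\cup[t_n+\tau,t_n+\tau+\eta]$, Lemma \ref{osc} thus yields
\begin{equation}\label{om}
 \int_{J_n}\io z^2\le c_2\sqrt\eta\,y_n^2\qquad\mbox{and}\qquad|\Theta-\langle\Theta\rangle|\le\omega_n:=c_2D^{-\frac12}y_n^2\quad\mbox{in }\Om\times[0,t_{n+1}].
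\end{equation}
At $s=t_n$, and later at $s=t_n+\tau$, we modify $\gamma$ so that $\gamma\equiv g(s)$ on $[M(s)+\omega_n,\infty)$.

Let $\hat X$ solve (\ref{per}) for $t>t_n$ with $\hat X(t_n)=X(t_n)$. The difference $X-\hat X$ solves (\ref{per}) with the additional term $((A-g)z)_x$ in the first equation. The testing procedure behind (\ref{E}) therefore shows that
\[
 \frac d{dt}\|X-\hat X\|^2\le2a\|X-\hat X\|^2+\io(A-g)^2z^2.
\]
If $t\in[t_n,t_{n+1}]$ is such that $A=g$ in $\Om\times((t_n,t)\setminus J_n)$, then by (\ref{om}) and (\ref{cone}) we conclude that
\begin{equation}\label{close}
 \|X(t)-\hat X(t)\|\le c_3\eta^{\frac14}|y_n|\qquad\mbox{and}\qquad\|X(t)-y_nX_\star(t-t_n)\|\le\big(e^{aP}\eps+c_3\eta^{\frac14}\big)|y_n|.
\end{equation}

This applies in particular to $t\in[s,s+\eta]$ with $s=t_n$. If $\eps$ and $\eta$ are small, then $u_t=v-au$ consequently satisfies $\|u_t\|_2\ge c_0|y_n|$ on this interval. Since $\pi\langle\Theta\rangle'=\io f\ge\io u_{xt}^2\ge\io u_t^2$, and since $M(s)\le\langle\Theta\rangle(s)+\omega_n$ by (\ref{om}), we obtain
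\[
 \min_{\bom}\Theta(\cdot,s+\eta)\ge M(s)-2\omega_n+\frac{c_0^2\eta}\pi\,y_n^2\ge M(s)+\omega_n,
\]
provided that $3\pi c_2D^{-1/2}\le c_0^2\eta$. As $\min_{\bom}\Theta$ is nondecreasing, $A=g$ holds on $[t_n+\eta,t_n+\tau)$, and the current $\gamma$ is constant on $[M(t_n+\tau),\infty)$.

The same argument can now be repeated with $s=t_n+\tau$. It shows that $A=g$ on $[t_n+\tau+\eta,t_{n+1})$, and that the new $\gamma$ is constant on $[M(t_{n+1}),\infty)$. Hence (\ref{close}) holds at $t=t_{n+1}$, where $\hat X(t_{n+1})=\mu y_nX_\star(0)+\mathcal MZ_n$. By Lemma \ref{floq},
\[
 |y_{n+1}|\ge\big(|\mu|-c_4\eta^{\frac14}\big)|y_n|\qquad\mbox{and}\qquad\|Z_{n+1}\|\le\big(\eps+c_4\eta^{\frac14}\big)|y_n|.
\]
If $c_4\eta^{1/4}\le(\nu-1)\eps$, this gives (\ref{cone}) with $n+1$ in place of $n$, and the induction is complete.

Since $\min_{\bom}\Theta(\cdot,t_{n+1})\ge\omega_n\ge c_2D^{-1/2}\nu^{2n}\to\infty$, each bounded interval is affected by only finitely many modifications. The construction thus defines $\gamma\in C^\infty([0,\infty))$ with $1\le\gamma\le G$, and the corresponding solution has the claimed property.
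\qed

\begin{thebibliography}{99}
\bibitem{And} {\sc Andrews, G.:} On the existence of solutions to the equation $u_{tt}=u_{xxt}+\sigma(u_x)_x$. J. Differential Equations {\bf 35}, 200--231 (1980)
\bibitem{BB} {\sc Bianchini, S., Bressan, A.:} Vanishing viscosity solutions of nonlinear hyperbolic systems. Ann. of Math. {\bf 161}, 223--342 (2005)
\bibitem{Bon} {\sc Bony, J.-M.:} Solutions globales born\'ees pour les mod\`eles discrets de l'\'equation de Boltzmann, en dimension 1 d'espace. Journ\'ees \'Equations aux d\'eriv\'ees partielles, Saint-Jean-de-Monts (1987)
\bibitem{CLW} {\sc Claes, L., Lankeit, J., Winkler, M.:} A model for heat generation by acoustic waves in piezoelectric materials: Global large-data solutions. arXiv:2411.14900
\bibitem{CW} {\sc Claes, L., Winkler, M.:} Describing smooth small-data solutions to a quasilinear hyperbolic-parabolic system by $W^{1,p}$ energy analysis. arXiv:2510.21660
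\bibitem{Daf} {\sc Dafermos, C.M.:} Global smooth solutions to the initial-boundary value problem for the equations of one-dimensional nonlinear thermoviscoelasticity. SIAM J. Math. Anal. {\bf 13}, 397--408 (1982)
\bibitem{DH} {\sc Dafermos, C.M., Hsiao, L.:} Global smooth thermomechanical processes in one-dimensional nonlinear thermoviscoelasticity. Nonlinear Anal. {\bf 6}, 435--454 (1982)
\bibitem{Gli} {\sc Glimm, J.:} Solutions in the large for nonlinear hyperbolic systems of equations. Comm. Pure Appl. Math. {\bf 18}, 697--715 (1965)
\bibitem{LSU} {\sc Ladyzhenskaya, O.A., Solonnikov, V.A., Ural'ceva, N.N.:} Linear and Quasi-Linear Equations of Parabolic Type. Amer. Math. Soc., Providence (1968)
\bibitem{M1} {\sc Meyer, F.:} Large time existence in a thermoviscoelastic evolution problem with mildly temperature-dependent parameters. arXiv:2602.05640
\bibitem{M2} {\sc Meyer, F.:} Global smooth solutions in a one-dimensional thermoviscoelastic model with temperature-dependent parameters. arXiv:2602.05621
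\bibitem{MW} {\sc Meyer, F., Winkler, M.:} Large-data global solutions to a quasilinear model for viscous acoustic wave propagation in a non-isothermal setting. arXiv:2602.04001
\bibitem{PS} {\sc Pierre, M., Schmitt, D.:} Blowup in reaction-diffusion systems with dissipation of mass. SIAM J. Math. Anal. {\bf 28}, 259--269 (1997)
\bibitem{RZ} {\sc Racke, R., Zheng, S.:} Global existence and asymptotic behavior in nonlinear thermoviscoelasticity. J. Differential Equations {\bf 134}, 46--67 (1997)
\bibitem{W10} {\sc Winkler, M.:} Aggregation vs. global diffusive behavior in the higher-dimensional Keller--Segel model. J. Differential Equations {\bf 248}, 2889--2905 (2010)
\bibitem{Wreg} {\sc Winkler, M.:} Large-data regular solutions in a one-dimensional thermoviscoelastic evolution problem involving temperature-dependent viscosities. arXiv:2504.20473
\bibitem{Whot} {\sc Winkler, M.:} Hotspot formation driven by temperature-dependent coefficients in one-dimensional thermoviscoelasticity. arXiv:2602.03997
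\end{thebibliography}
\end{document}
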